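\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Legendrian Satellite Cobordisms from a Slit Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guadagni, Sabloff, and Yacavone showed that a genus $g$ Lagrangian cobordism between Legendrian knots yields a cobordism between their satellites, once $2g+1$ full twists are added at the lower end and one at the upper end. We give a short proof. The surface is modeled on the complex $w$-plane, cut along a real segment and reglued by translations. Its parallel copies are the graphs of multiples of $d(\im w)$, and the twists record the total angles at its two ends. We also prove the non-orientable and decomposable versions of the theorem.
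\end{abstract}

\maketitle

\section{Introduction}

Taking satellites is one of the few general ways to make new exact Lagrangian cobordisms out of old ones; the survey \cite{survey} describes the others. Guadagni, Sabloff, and Yacavone \cite{gsy} showed that it applies to cobordisms of every genus, provided that the pattern is suitably twisted. The purpose of this paper is to give a simpler proof of their results. We first fix the definition.

\begin{definition}\label{def:cob}
Let $\Lambda_\pm$ be oriented Legendrian links in a contact $3$-manifold $(Y,\alpha)$. A \textbf{Lagrangian cobordism} $\Lambda_-\prec_L\Lambda_+$ is an oriented, properly embedded surface $L\subset\R\times Y$ such that
\begin{enumerate}
\item outside a compact set, $L$ consists of the oriented cylinders $(-\infty,-T]\times\Lambda_-$ and $[T,\infty)\times\Lambda_+$, called its lower and upper \textbf{ends}, and
\item $e^t\alpha|_L=dh$ for a function $h$ that equals a constant $h_-$ on the whole lower end and a constant $h_+$ on the whole upper end.
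\end{enumerate}
We write $\Lambda_-\precsim\Lambda_+$ when orientations are ignored and $L$ is allowed to be non-orientable.
\end{definition}

Cobordisms satisfying (2) are called \emph{leveled} in \cite{gsy}. The condition is what allows them to be stacked \cite{chantraine:ends}.

Write $\Sigma(\Lambda,\Pi)$ for the satellite of a Legendrian knot $\Lambda$ by the closure of a Legendrian $n$-tangle $\Pi$, and $\Delta$ for the full twist on $n$ strands. Cornwell, Ng, and Sivek \cite[Theorem 2.4]{cns} proved that a Lagrangian concordance from $\Lambda_-$ to $\Lambda_+$ induces one from $\Sigma(\Lambda_-,\Pi)$ to $\Sigma(\Lambda_+,\Pi)$. The main geometric theorem of \cite{gsy} is the following counterpart in arbitrary genus.

\begin{theorem}[{\cite[Theorem 1.4]{gsy}}]\label{thm:geom}
Let $\Lambda_-\prec_L\Lambda_+$ be a connected Lagrangian cobordism of genus $g$ between Legendrian knots in $(Y,\alpha)$, and let $\Pi_-\prec_P\Pi_+$ be a Lagrangian cobordism between Legendrian $n$-tangles. Then
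\[
\Sigma(\Lambda_-,\Delta^{2g+1}\Pi_-)\prec\Sigma(\Lambda_+,\Delta\Pi_+)
\quad\text{and}\quad
\Sigma(\Lambda_-,\Delta\Pi_-)\precsim\Sigma(\Lambda_+,\Delta\Pi_+).
\]
\end{theorem}

Connectedness is implicit in the statement in \cite{gsy}, and explicit in Proposition 3.1 there, from which the theorem is deduced.

The second theorem of \cite{gsy} concerns \textbf{decomposable} cobordisms, which are stacks of isotopies, $0$-handles, and $1$-handles. It builds on work of Liu, Sabloff, Yacavone, and Zhou on concordances \cite{lsyz}. A separate argument is needed: although satellites of regular concordances are regular \cite{breen}, Casals \cite{casals} has shown that the satellite of a decomposable concordance need not be decomposable. Call an oriented $1$-handle a \textbf{merge} if it joins two components and a \textbf{split} if it divides one.

\begin{definition}[{\cite[Definition 1.5]{gsy}}]
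A decomposable cobordism $\Lambda_-\prec_{\mathbf L}\Lambda_+$ has \textbf{Property A} if, for each split, some path in $\mathbf L$ along which $t$ increases runs from $\Lambda_-$ to the component being split.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{gsy}}]\label{thm:decomp}
Let $\Lambda_-\prec_{\mathbf L}\Lambda_+$ be a decomposable cobordism of genus $g$ between Legendrian knots in the standard $\R^3$, and let $\Pi_-\prec_{\mathbf P}\Pi_+$ be a decomposable cobordism between Legendrian $n$-tangles. If $\mathbf L$ has Property A, there is a decomposable cobordism
\[
\Sigma(\Lambda_-,\Delta^{2g+1}\Pi_-)\prec\Sigma(\Lambda_+,\Delta\Pi_+).
\]
With or without Property A, there is a decomposable cobordism
\[
\Sigma(\Lambda_-,\Delta^{1/2}\Pi_-)\precsim\Sigma(\Lambda_+,\Delta^{1/2}\Pi_+).
\]
\end{theorem}

To prove Theorem~\ref{thm:geom}, we follow \cite{gsy} in taking the graphs of $n$ multiples of a form $df$ in $T^*L$ and inserting the pattern over a strip. The difficulty is to find $f$. It must have no critical points, so that the graphs are disjoint. It must also have the form $e^t\rho(\theta)$ on both ends and along the strip, where $\theta$ is a coordinate along the knots, so that the result is cylindrical and leveled. In \cite[\S\S3.2--3.3]{gsy} this is achieved by cutting $L$ into planar pieces, interpolating between piecewise defined functions on each, locating the critical points, and then gluing and smoothing.

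Our observation is that it is easier to fit the surface to the function. On $\C\setminus\{0\}$, the function $\im w=e^t\sin\theta$ has all the required properties. Cutting along a real segment and regluing by translations adds genus without disturbing any of them, and raises the angle at the puncture from $2\pi$ to $2\pi(2g+1)$. This slit surface is a standard example of a translation surface (compare \cite{boissy,gupta}); only its use here is new.

\begin{remark}
The non-orientable statements are proved in \cite{gsy} using the fillability of positive links \cite{hs} and, in the geometric case, an extension of the construction to disconnected ends. We use neither, and we do not reprove that extension. A known local move that doubles a crossing takes their place.
\end{remark}

\begin{remark}
Our proof of Theorem~\ref{thm:decomp} is a shortening of the one in \cite[\S4]{gsy}. The lifted handles and the idea of carrying twists along monotone paths are taken from there. We replace the inductive construction of twist functions by a formula.
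\end{remark}

Section~\ref{sec:background} recalls tangles, satellites, and elementary cobordisms. Theorem~\ref{thm:geom} is proved in Section~\ref{sec:geom} and Theorem~\ref{thm:decomp} in Section~\ref{sec:decomp}; these two sections are independent. Section~\ref{sec:untwisted}, which is needed for neither proof, shows that the twist at the upper end serves only to preserve orientations.

\section{Background}\label{sec:background}

This section sets up notation and records the one local move that we need for the non-orientable statements. For the basics of Legendrian knots, see \cite{geiges}.

\subsection{Tangles and front words}

Give $J^1[0,1]$ the contact form $dz-y\,dx$. Fix $n\geq1$ and put $c_k=\frac{n+1}{2}-k$ for $1\leq k\leq n$. A \textbf{Legendrian $n$-tangle} is a compact, properly embedded Legendrian curve in $J^1[0,1]$ whose front near $x=0$ and $x=1$ consists of the segments $z=c_k$. (The heights in \cite{gsy} differ by an affine change of $z$.) In an oriented tangle, the $k$th segment is required to have the same direction $s_k=\pm1$ at both ends. Tangles are multiplied by concatenation from left to right. Cobordisms of tangles are defined as in Definition~\ref{def:cob} and are required to be cylindrical near $x=0,1$. In particular, oriented cobordisms preserve the signs $s_k$.

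We read fronts as words from left to right, numbering strands from the top. The letters $\sigma_i$, $l_i$, $r_i$ denote a crossing, a left cusp, and a right cusp in positions $i,i+1$, and $\simeq$ denotes Legendrian isotopy relative to the boundary. Besides planar isotopy, we use the Reidemeister moves
\[
1\simeq l_{i+1}\sigma_ir_{i+1},\qquad
\sigma_i\sigma_{i+1}r_i\simeq r_{i+1},\qquad
\sigma_i\sigma_{i+1}\sigma_i\simeq\sigma_{i+1}\sigma_i\sigma_{i+1}.
\]

The \textbf{half twist} $H=H_n$ is given by $H_1=1$ and $H_n=H_{n-1}\sigma_{n-1}\cdots\sigma_1$. We set $\Delta^a=H^{2a}$. Two standard facts about positive braids will be used \cite{garside}. First, every front without cusps in which each pair of strands crosses exactly once is isotopic to $H$. Examples are the left-right reflection of $H$, and $n$ strands passing through one point with distinct slopes. Second, for each $i<n$ there is a word for $H$ that ends in $\sigma_i$.

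\subsection{Satellites}

For a Legendrian knot $\Lambda\subset(Y,\alpha)$, there is an embedding $\psi$ of a neighborhood of the zero section of $J^1\Lambda$ into $Y$ that is the identity on $\Lambda$ and pulls $\alpha$ back to the standard form \cite{geiges}. The \textbf{satellite} of $\Lambda$ by a Legendrian link $K\subset J^1\Lambda$ is obtained by multiplying $(y,z)$ by a small positive constant and applying $\psi$. Its isotopy class depends only on those of $\Lambda$ and $K$ \cite{ev,nt}. When $\Lambda$ is oriented and $K$ is the closure of $\Pi$, the satellite is $\Sigma(\Lambda,\Pi)$. In $\R^3$, its front is the \textbf{$n$-copy} of the front of $\Lambda$, formed by small vertical translations, with $\Pi$ inserted along a smooth arc. The factors of a product may be inserted along separate arcs, in their cyclic order.

Let $\Pi_-\prec_P\Pi_+$. Near $x=0,1$, the surface $P$ consists of cylindrical strips that run from the lower end to the upper end. Its primitive therefore takes a single value on these strips and on both ends. After shrinking $(y,z)$, we may thus implant $P$ along an arc of $\Lambda$, extend it by a cylinder, and extend its primitive by a constant. For all tangles $Q,Q'$ with the same signs $s_k$, this gives
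\begin{equation}\label{eq:implant}
\Sigma(\Lambda,Q\,\Pi_-Q')\prec\Sigma(\Lambda,Q\,\Pi_+Q').
\end{equation}
The same holds for $\precsim$, for decomposable cobordisms in $\R^3$, and when $\Lambda$ is one component of a link.

\subsection{Elementary cobordisms}

The building blocks of decomposable cobordisms are supplied by the following theorem.

\begin{theorem}[\cite{bst,chantraine,rizell,ehk}]\label{thm:elementary}
A Legendrian isotopy in any contact manifold induces a Lagrangian cobordism. So do the following local changes to the front of a link or tangle: the \textbf{$0$-handle}, which creates a maximal unknot $l_ir_i$, and the \textbf{$1$-handle}, which replaces $r_il_i$ by two parallel strands. The $1$-handle is oriented when the branches that it joins have matching directions.
\end{theorem}

In particular, the ends of a cobordism matter only up to Legendrian isotopy. The move in the next proof is familiar as the trivalent vertex of a Legendrian weave \cite{cz}.

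\begin{lemma}\label{lem:double}
For each $m\geq1$, there is a decomposable cobordism $H\precsim H^m$.
\end{lemma}

\begin{proof}
One $1$-handle doubles a crossing:
\begin{align*}
\sigma_1&\simeq(l_3\sigma_2r_3)\,\sigma_1\,(l_3\sigma_2r_3)
\simeq l_3\sigma_2\sigma_1(r_3l_3)\sigma_2r_3\\
&\precsim l_3\sigma_2\sigma_1\sigma_2r_3
\simeq l_3\sigma_1\sigma_2\sigma_1r_3
\simeq\sigma_1(l_3\sigma_2r_3)\sigma_1\simeq\sigma_1^2 .
\end{align*}
Shifting indices gives $\sigma_i\precsim\sigma_i^2$. Since $H$ has a word ending in $\sigma_i$, we get $H\precsim H\sigma_i$ for all $i$. Use this to insert the letters of $H^{m-1}$ directly after $H$, last letter first.
\end{proof}

\section{Satellites of Lagrangian cobordisms}\label{sec:geom}

The content of Theorem~\ref{thm:geom} lies in the case of a fixed pattern.

\begin{proposition}\label{prop:geom}
If $\Lambda_-\prec_L\Lambda_+$ is a connected cobordism of genus $g$ between knots and $\Pi$ is an oriented Legendrian $n$-tangle, then
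$\Sigma(\Lambda_-,\Delta^{2g+1}\Pi)\prec\Sigma(\Lambda_+,\Delta\Pi)$.
\end{proposition}

The proof has three steps:
\begin{enumerate}
\item reduce the problem to the construction of a surface in $T^*L$;
\item identify $L$ with a slit plane; and
\item write the surface down.
\end{enumerate}
Throughout, we are free to shrink the ends of $L$ by increasing $T$.

\subsection{Passing to the cotangent bundle}

Let $\lambda$ denote the tautological $1$-form of a cotangent bundle. For a $1$-manifold $N$ with coordinate $\theta$, we use, as in \cite{gsy}, the diffeomorphism
\[
\beta\colon\R\times J^1N\to T^*(\R\times N),\qquad
\beta(t,\theta,y,z)=e^t(z\,dt+y\,d\theta)\big|_{(t,\theta)}.
\]
It satisfies
\begin{equation}\label{eq:beta}
e^t(dz-y\,d\theta)+\beta^*\lambda=d(e^tz).
\end{equation}
The \textbf{cone} over a Legendrian $K\subset J^1N$ is $\beta(\R\times K)$. By \eqref{eq:beta}, the function $e^tz$ is a primitive of $\lambda$ on any cone. The cone over the Legendrian with front $z=\rho(\theta)$ is the graph of $d(e^t\rho)$.

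\begin{lemma}\label{lem:transfer}
Let $K_\pm\subset J^1\Lambda_\pm$ be Legendrian links. Let $M\subset T^*L$ be a properly embedded surface that, outside a compact set, consists of the parts of the cones over $K_\pm$ lying over the ends of $L$. Suppose that $\lambda|_M=dF$, where $F=e^tz$ over both ends. Then $M$ embeds in $\R\times Y$ as a Lagrangian cobordism from the satellite of $\Lambda_-$ by $K_-$ to the satellite of $\Lambda_+$ by $K_+$, oriented if $M$ is.
\end{lemma}

\begin{proof}
Let $\psi_\pm$ be standard neighborhoods of $\Lambda_\pm$. We first recall why there is a symplectic embedding
\[
\Phi\colon(U,-d\lambda)\to(\R\times Y,d(e^t\alpha))
\]
of a fiberwise convex neighborhood $U$ of the zero section that is the identity on $L$ and satisfies $\Phi\circ\beta=\mathrm{id}\times\psi_\pm$ on $\{\pm t\geq T,\ |y|,|z|<\delta\}$ for some $\delta>0$. This is the usual proof of Weinstein's theorem. Over the ends, the formula defines a symplectic embedding, by \eqref{eq:beta}. The images of the fibers give a Lagrangian complement to $TL$ there, and it extends over $L$ because the space of such complements at a point is contractible. The tubular neighborhood theorem then extends our map to an embedding $\Phi_0$ whose derivative along $L$ is symplectic. The closed form $\Phi_0^*d(e^t\alpha)+d\lambda$ vanishes at points of $L$ and over the ends, and so does the primitive obtained by integrating along rays in the fibers. Moser's flow is stationary on these sets, so it exists up to time one near the remaining compact part of $L$. It corrects $\Phi_0$ to $\Phi$.

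The form $\Phi^*(e^t\alpha)+\lambda$ is closed and restricts to $dh$ on $L$. Hence it equals $dG$ for a function $G$ on $U$ with $G|_L=h$. By \eqref{eq:beta}, $G=e^tz+h_\pm$ over the ends.

Scaling the fibers of $T^*L$ scales $F$, $y$, and $z$ by the same factor, so we may assume that $M\subset U$. Then $\Phi(M)$ has cylindrical ends over the two satellites. The function $G-F$ is a primitive of $e^t\alpha$ on it, and equals $h_\pm$ on the ends.
\end{proof}

\subsection{The slit plane}

Parametrize the oriented knots $\Lambda_-$ and $\Lambda_+$ by
\[
\theta\in\R/2\pi(2g+1)\Z\qquad\text{and}\qquad\theta\in\R/2\pi\Z,
\]
respectively, so that both ends of $L$ have coordinates $(t,\theta)$. Let $I=[2,3]$, a unit interval inside $(\pi/2,\pi)$.

\begin{lemma}\label{lem:slit}
There are an embedded strip $B=\R\times I$ in $L$, whose coordinates $(t,\theta)$ agree with those of the ends for large $|t|$, and a function $f\colon L\to\R$ without critical points, such that $f=e^t\sin\theta$ on $B$ and on both ends.
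\end{lemma}

In the middle of $B$, the coordinate $t$ need not be that of the symplectization.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[gray!25] (0,0) -- (114.6:2) arc (114.6:171.9:2) -- cycle;
\draw (114.6:2) -- (0,0) -- (171.9:2);
\node at (143:1.3) {$B$};
\draw[thick] (0,0) -- (1,.16) -- (2,.21) -- (3,.16) -- (4,0)
  -- (3,-.16) -- (2,-.21) -- (1,-.16) -- cycle;
\foreach \x/\y in {0/0,1/.16,2/.21,3/.16,4/0,3/-.16,2/-.21,1/-.16}
  \draw[fill=white] (\x,\y) circle (1.6pt);
\foreach \j in {1,2,3,4} {
  \node at (\j-.5,.42) {$e_{\j}$};
  \node at (4.5-\j,-.45) {$e_{\j}$};
}
\node[below left] at (0,0) {$0$};
\node[right] at (4.05,0) {$2g$};
\end{tikzpicture}
\caption{The slit plane for $g=2$, with the slit drawn open. Edges with the same label are glued by a translation, and the vertices are deleted.}
\label{fig:slit}
\end{figure}

\begin{proof}
We build a model surface $S$. If $g=0$, let $S=\C\setminus\{0\}$, with coordinates $w=e^{t+i\theta}$. If $g\geq1$, cut $\C$ along $[0,2g]$ and divide each bank into unit edges. From left to right, label the upper edges $e_1,\dots,e_{2g}$ and the lower edges $e_{2g},\dots,e_1$, and glue equally labeled edges by translations (Figure~\ref{fig:slit}). The cut plane together with $\infty$ is a $4g$-gon, and the gluing follows the standard word $e_1\cdots e_{2g}e_1^{-1}\cdots e_{2g}^{-1}$. It therefore produces a closed oriented surface of genus $g$ with a single vertex. Let $S$ be the complement of the vertex and $\infty$.

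The gluing maps are real translations, so $f=\im w$ is well defined on $S$. It is a local coordinate near every point, and so has no critical points.

Near $\infty$, use the coordinates $w=e^{t+i\theta}$. A small punctured neighborhood of the vertex consists of two slit disks, at the tips of the cut, and $4g-2$ half disks. They are glued in one cycle, of total angle
\[
2\cdot2\pi+(4g-2)\pi=2\pi(2g+1).
\]
On a piece centered at the integer $j$, write $w=j+e^{t+i\theta}$, continuing $\theta$ around the cycle from the piece at $0$, where $0\leq\theta\leq2\pi$. This gives coordinates $t\ll0$ and $\theta\in\R/2\pi(2g+1)\Z$ near the vertex. Finally, let $B=\{e^{t+i\theta}:t\in\R,\ \theta\in I\}$, a sector in the second quadrant. In all three coordinate systems, $f=e^t\sin\theta$.

Now $S$ and $L$ are connected oriented surfaces of genus $g$, each with two cylindrical ends on which $(t,\theta)$ are positively oriented coordinates with the same periods. By the classification of surfaces and the uniqueness of collars, some diffeomorphism $S\to L$ preserves these coordinates for large $|t|$. Use it to transport $B$ and $f$.
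\end{proof}

\subsection{Inserting the pattern}

\begin{proof}[Proof of Proposition~\ref{prop:geom}]
Translate $\Pi$ to $J^1I$ and multiply the heights in its front by the positive function $\sin\theta$. That is, apply the contactomorphism
\[
(\theta,y,z)\mapsto(\theta,\ y\sin\theta+z\cos\theta,\ z\sin\theta).
\]
Call the result $\Pi'$. Near $\partial I$, its front consists of the curves $z=c_k\sin\theta$. With $B$ and $f$ as in Lemma~\ref{lem:slit}, define $M\subset T^*L$ to be
\[
\begin{cases}
\text{the cone over }\Pi' &\text{over }B,\\
\text{the union of the graphs of }c_1\,df,\dots,c_n\,df&\text{over }L\setminus B.
\end{cases}
\]
The two descriptions agree near $\partial B$, and the graphs are disjoint because $df$ never vanishes. So $M$ is a properly embedded surface. Orient the cone as $\R\times\Pi'$, and orient the $k$th graph by $s_k$ times the orientation of $L$. These choices agree near $\partial B$. So do the primitives of $\lambda$ given by $e^tz$ on the cone and by $c_kf$ on the $k$th graph. They define a primitive $F$ on $M$ that equals $e^tz$ over both ends.

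Over the ends, $M$ is the cone over the links $K_\pm\subset J^1\Lambda_\pm$ that equal $\Pi'$ over $I$ and have fronts $z=c_k\sin\theta$ elsewhere. These $n$ curves meet only at the zeros of $\sin\theta$, and at each zero they form a half twist. There are $4g+2$ zeros on $\Lambda_-$ and two on $\Lambda_+$. Deforming the factor $\sin\theta$ back to $1$ near $I$ through positive functions, we see that $K_-$ and $K_+$ are isotopic to the closures of $\Delta^{2g+1}\Pi$ and $\Delta\Pi$. Lemma~\ref{lem:transfer} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Proposition~\ref{prop:geom} and \eqref{eq:implant} give
\[
\Sigma(\Lambda_-,\Delta^{2g+1}\Pi_-)\prec\Sigma(\Lambda_+,\Delta\Pi_-)\prec\Sigma(\Lambda_+,\Delta\Pi_+).
\]
For the second statement, precede these by the cobordism $\Sigma(\Lambda_-,\Delta\Pi_-)\precsim\Sigma(\Lambda_-,\Delta^{2g+1}\Pi_-)$ obtained by implanting Lemma~\ref{lem:double}.
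\end{proof}

\section{Satellites of decomposable cobordisms}\label{sec:decomp}

We now prove Theorem~\ref{thm:decomp}. By \eqref{eq:implant}, the cobordism $\mathbf P$ can be attached at the top, so it suffices to treat the fixed pattern $\Pi=\Pi_-$. We first lift a single elementary cobordism, and then decide how many twists to place on each level of $\mathbf L$.

\subsection{Lifting an elementary cobordism}

Let $R=R_n$ be the $n$-copy of a right cusp, and let $R^*$ be its left-right reflection. In products with $R$ and $R^*$, twists occupy the top $n$ of the $2n$ strands. The following isotopy is the key one in \cite[\S4.1]{gsy}.

\begin{lemma}\label{lem:nest}
A half twist turns the $n$-copy of a cusp into $n$ nested cusps:
$HR\simeq r_n\cdots r_1$ and $R^*H\simeq l_1\cdots l_n$.
\end{lemma}

\begin{proof}
The lower branch of the highest copy crosses the upper branches of the other copies on the way to its cusp, so $R_n\simeq\sigma_n\cdots\sigma_2r_1R_{n-1}$. Commuting distant crossings and applying the second Reidemeister move $n-1$ times gives
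\[
H_nR_n\simeq H_{n-1}(\sigma_{n-1}\sigma_n)\cdots(\sigma_1\sigma_2)r_1R_{n-1}
\simeq H_{n-1}r_nR_{n-1}\simeq r_nH_{n-1}R_{n-1}.
\]
The first claim follows by induction, and the second by reflection.
\end{proof}

A \textbf{weighted link} is an oriented Legendrian link $\Lambda\subset\R^3$ with one distinguished component and a weight $a(K)\in\{\frac12,1,\frac32,\dots\}$ on each component $K$. Its satellite $\Sigma(\Lambda;a)$ has pattern $\Delta^{a(K)}\Pi$ on the distinguished component and $\Delta^{a(K)}$ on the others. If the weights are integers, we orient every pattern by the signs $s_k$ of $\Pi$. In a diagram, the twists may be slid to any positions on their component. They never have to pass through $\Pi$, since the complement of an arc in a circle is connected.

\begin{lemma}\label{lem:lift}
Let $\Lambda\prec_E\Lambda'$ be an elementary cobordism between weighted links whose distinguished components lie on the same component of $E$. Suppose that every component $C$ of $E$ satisfies
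\begin{equation}\label{eq:balance}
(\text{total weight at the top of }C)-(\text{total weight at the bottom})=\chi(C).
\end{equation}
Then there is a decomposable cobordism $\Sigma(\Lambda;a)\precsim\Sigma(\Lambda';a)$, which can be taken to be oriented if all the weights are integers.
\end{lemma}

\begin{proof}
An isotopy lifts to an isotopy. The unknot created by a $0$-handle has weight $1$, so its satellite is $R^*HHR\simeq l_1\cdots l_nr_n\cdots r_1$. This is created by $n$ $0$-handles, with any orientations.

For a $1$-handle, join the nested cusps in pairs by $n$ $1$-handles:
\begin{equation}\label{eq:handle}
HRR^*H\simeq r_n\cdots r_1\,l_1\cdots l_n\precsim1.
\end{equation}
This lifts the handle and lowers the total weight by $1$, as \eqref{eq:balance} requires. For a merge, slide one half twist to each of the two cusps and apply \eqref{eq:handle}. For a split, start from a diagram of $\Sigma(\Lambda';a)$ and read \eqref{eq:handle} backwards to obtain a diagram of $\Sigma(\Lambda;a)$.

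If the weights are integers, every component has at least one full twist. Keep the twists whole and argue in the same way with $\Delta RR^*\Delta\precsim\Delta$, which is \eqref{eq:handle} multiplied by $H$ on both sides. Since $\Delta$ does not permute strands, the $k$th copy of any arc away from the twists and $\Pi$ has $s_k$ times the direction of that arc. Each of the $n$ handles joins the $k$th lower branch on the left to the $k$th lower branch on the right, for some $k$. These have matching directions because $E$ is oriented.
\end{proof}

\subsection{Choosing the weights}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Every component of an elementary cobordism reaches its upper end. Hence $\mathbf L$ is connected, and, working upward from $\Lambda_-$, we can choose a distinguished component at each level as in Lemma~\ref{lem:lift}. Suppose that $\mathbf L$ has $b$ $0$-handles, $m$ merges, and $q$ splits. Counting components gives $b-m+q=0$, while $b-m-q=\chi(\mathbf L)=-2g$. So there are exactly $g$ splits.

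Assume Property A, and choose one path for each split. Let $p(K)$ be the number of these paths that meet a component $K$ of a level, and set
\[
a(K)=1+2p(K).
\]
The number $p$ is constant along cylinders and vanishes on a newly created unknot. Its total is preserved by a merge. At a split its total drops by one, because exactly one path ends there. In each case \eqref{eq:balance} follows. Since $a(\Lambda_-)=2g+1$ and $a(\Lambda_+)=1$, Lemma~\ref{lem:lift} gives the oriented cobordism.

For the second statement, give weight $\frac12$ to the distinguished component of each level and weight $1$ to all others. Then \eqref{eq:balance} holds for isotopies, $0$-handles, and merges. It also holds for a split, once we have used Lemma~\ref{lem:double} to raise the weight of the component being split by $2$. Stacking the resulting cobordisms completes the proof.
\end{proof}

\section{Removing the twist at the upper end}\label{sec:untwisted}

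We end with a variation on Section~\ref{sec:geom}. Gluing by half turns instead of translations removes one full twist from each end, but permutes the sheets of $M$. For $g=0$ the construction below is that of \cite{cns}. For decomposable cobordisms without $0$-handles, compare \cite[\S4.4]{gsy}.

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:geom},
\[
\Sigma(\Lambda_-,\Delta^{2g}\Pi_-)\precsim\Sigma(\Lambda_+,\Pi_+).
\]
The cobordism can be taken to be oriented if $s_k=s_{n+1-k}$ for all $k$.
\end{proposition}

\begin{proof}
As before, we may assume $\Pi_\pm=\Pi$. If $g=0$, identify $L$ with $\R\times S^1$ and apply Lemma~\ref{lem:transfer} to the cone over the closure of $\Pi$.

If $g\geq1$, take the half cylinder $\{w=u+iv:v\geq0\}/4g\Z$. For $0\leq j<2g$, glue the edge $[j,j+1]$ to the opposite edge by $w\mapsto2j+2g+1-w$. This is the same pairing of the sides of a $4g$-gon as in Lemma~\ref{lem:slit}, so deleting the vertex gives a model for $L$. The coordinate $v$ continues across each edge as $-v$. Since $c_{n+1-k}=-c_k$, the disjoint graphs of the forms $c_k\,dv$, with their primitives $c_kv$, fit together there, the $k$th continuing as the $(n+1-k)$th. Their orientations fit together if $s_k=s_{n+1-k}$.

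The angle at the vertex is $4g\pi$, and $v=e^t|\sin\theta|$ in polar coordinates around it. The graphs thus form the cone over the fronts $z=c_k\sin\theta$ with $\theta\in\R/4g\pi\Z$, which have $4g$ half twists. Define the strip $B$ by
\[
v=e^t\sin\theta,\qquad u=\mu(v)\cot\theta,\qquad\theta\in I,
\]
where $\mu$ is a small positive function with $\mu(v)=v$ near $0$ and $\mu$ constant for large $v$. On the upper end, extend $\theta$ to a coordinate on the $u$-circle, extend $\sin\theta|_I$ to a positive function $\rho(\theta)$, and define $t$ by $v=e^t\rho(\theta)$. There the graphs form the cone over the disjoint fronts $z=c_k\rho(\theta)$. Now insert the cone over $\Pi'$ along $B$ and apply Lemma~\ref{lem:transfer}, exactly as in the proof of Proposition~\ref{prop:geom}.
\end{proof}

\end{document}
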